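\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\toP}{\xrightarrow{\ \Pb\ }}
\newcommand{\toD}{\xrightarrow{\ d\ }}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Exact Maximum Likelihood Estimation for Multivariate Affine Diffusions with or without the Feller Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

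\begin{document}
\maketitle

\begin{abstract}
We prove that the exact maximum likelihood estimator (MLE) is consistent, asymptotically normal and efficient for discretely observed mean-reverting affine diffusions in any dimension. This class contains the Heston model and the affine term-structure models. Its volatility vanishes on the boundary of the state space, the case that \citet{Nguyen} identifies as the most important one left open. No Feller condition is imposed, so the process may hit the boundary. The sampling interval $\Delta_n$ may be small and fixed, or may shrink at any speed for which $n\Delta_n$ grows polynomially. The rates are set by the faces of the state space: a face with total Feller index $a<1$ raises the rate for certain drift parameters from $\sqrt{n\Delta_n}$ to $\sqrt{n\Delta_n^{a}}$, up to logarithms. For the Heston model we find the exact rates and limit laws in all regimes. Wald tests, likelihood-ratio tests and posterior distributions have their usual limits throughout. The proof uses no expansion of the density. It bounds parameter derivatives through the Riccati equations and turns these absolute bounds into bounds on the score by Glaeser's inequality.
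\end{abstract}

\section{Introduction}

Affine diffusions are the standard multivariate models of stochastic volatility and of the term structure \citep{Heston,DaiSingleton,DFS}. Their transition density is in general not explicit, so the likelihood is evaluated by Fourier inversion \citep{Singleton} or by closed-form expansions \citep{ASK07,ASK10}. Both methods aim at the exact MLE.

\citet{Nguyen} recently obtained the high-frequency theory of the exact MLE for multivariate diffusions whose volatility is bounded away from zero. He names square-root models, such as CIR and Heston, as the most important remaining problem. The obstacle is the boundary. Within distance $\Delta_n$ of it, a transition is far from Gaussian however small $\Delta_n$ is. When the Feller condition fails, these transitions cannot be discarded, because they carry most of the information about some parameters. Nor can they be compared with a continuous record, whose information is then infinite. This paper solves the problem for the affine class.

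\paragraph{Setting.}
The state space is $\R_+^k\times\R^{m-k}$, and the drift and the diffusion matrix are affine. The square-root factors may feed into one another and may be correlated with the other coordinates. Some coordinates, such as a log price, may be non-stationary. All coefficients may be unknown, subject to linear restrictions. We assume that $\Delta_n$ stays below a fixed threshold and that $n\Delta_n$ grows at least like a power of $n$.

\paragraph{The main idea.}
Likelihood theory needs bounds on $\partial_\theta p/p$, whereas Fourier inversion gives only absolute bounds on derivatives of the density $p$. An elementary inequality of \citet{Glaeser} connects the two: a nonnegative function on the line satisfies $|p'|^2\le2p\sup|p''|$. An integrable bound on second derivatives therefore makes $\sqrt p$ Lipschitz in the parameter, with a square-integrable constant. We obtain such a bound, valid up to the boundary, by solving the Riccati equations for complex parameters. A crude lower bound on $p$ then suffices to linearize $\sqrt p$.

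\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item \emph{The exact MLE} (Theorem~\ref{thm:mle}). The model is locally asymptotically normal (LAN), and the global maximizer of the likelihood is efficient, for all positive values of the Feller indices.
\item \emph{Inference} (Corollary~\ref{cor:inf}). The usual Wald, likelihood-ratio and Bayesian procedures are valid. They require no knowledge of the rates or of whether the Feller condition holds.
\item \emph{Rates} (Theorem~\ref{thm:rates} and Corollary~\ref{cor:heston}). We determine the Fisher information in every direction, up to logarithmic factors, from the geometry of the faces. We give exact limits when all Feller indices exceed one, and for the Heston model at every index.
\item \emph{A bound on the transition density} (Proposition~\ref{prop:ker}). It controls two parameter derivatives, uniformly in the sampling interval and up to the boundary.
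\end{enumerate}

\paragraph{Related literature.}
For uniformly elliptic models, LAN is due to \citet{Gobet}, and the theory of the exact MLE to \citet{Nguyen}. The high-frequency likelihood results that we know for degenerate volatility are scalar. For the CIR process with known volatility, \citet{BKT} prove LAN when the Feller index exceeds $(11+\sqrt{89})/2$, and \citet{Ning} lowers this threshold to one. \citet{NingShimizu} treat the drift of the CKLS model. \citet{CHM} study Gaussian quasi-likelihood for the CIR process with index above five, and \citet{OverbeckRyden} consider a fixed sampling interval. For the Heston model, \citet{BarczyPap} and \citet{BenkePap} work with continuous observation. We know of no earlier high-frequency theory of the exact MLE for a multivariate square-root model, even under the Feller condition.

\citet{FMS} and \citet{FJKR} derive spatial regularity of affine densities from the decay of the characteristic function, under conditions that keep the process off the boundary. Lemma~\ref{lem:ric}(b) is an estimate of the same type. Working with root densities is the classical approach of \citet{IH} and \citet{LeCamYang}. Local rescaling and the parabolic Harnack inequality are also used, for a different purpose, by \citet{Nguyen}.

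Section~\ref{sec:model} defines the model, Section~\ref{sec:ass} gives the assumptions, and Section~\ref{sec:main} states the results. Section~\ref{sec:concl} concludes. All proofs are in the appendices.

\section{The model and the estimator}\label{sec:model}

\paragraph{Model and notation.}
Let $1\le k\le m$ and write $x=(v,y)\in E=\R_+^k\times\R^{m-k}$. We observe $X_i:=X_{i\Delta}$, $i=0,\dots,n$, where $\Delta=\Delta_n$ and
\[
dX_t=\mu(X_t)\,dt+\nu(X_t)^{1/2}dW_t,\qquad \mu(x)=b+Bx,\qquad \nu(x)=A_0+\sum_{j=1}^kv_jA_j .
\]
The parameter is $\theta=(b,B,A_0,\dots,A_k)$. It is \emph{admissible} if the following hold:
\begin{itemize}[nosep]
\item each $A_j$ is symmetric positive semidefinite, and its rows $l\le k$ with $l\ne j$ vanish;
\item for $j\le k$, we have $b_j\ge0$, $B_{jl}\ge0$ when $l\le k$ and $l\neq j$, and $B_{jl}=0$ when $l>k$.
\end{itemize}
For admissible $\theta$ there is an $E$-valued solution, unique in law. For $u\in\mathbb C^m$ with $\re u_j\le0$ $(j\le k)$ and $\re u_l=0$ $(l>k)$, it satisfies
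\begin{equation}\label{eq:aff}
\E_xe^{u\cdot X_t}=e^{\phi(t)+\psi(t)\cdot x},\qquad
\dot\psi=B^\T\psi+\tfrac12\sum_{j=1}^k(\psi^\T A_j\psi)e_j,\qquad \dot\phi=b\cdot\psi+\tfrac12\psi^\T A_0\psi ,
\end{equation}
with $\psi(0)=u$ and $\phi(0)=0$, and $\psi(t)$ obeys the same sign conditions as $u$ \citep{DFS,FM}. We call an admissible $\theta$ \emph{regular} if $b_j>0$ for $j\le k$ and $A_0+\dots+A_k$ is positive definite.

\paragraph{The estimator.}
Let $p_\theta=p_\Delta(x'|x;\theta)$ be the transition density and $\ell_n(\theta)=\sum_{i=1}^n\log p_\Delta(X_i|X_{i-1};\theta)$. By Proposition~\ref{prop:ker} below, $\ell_n$ is almost surely finite and twice continuously differentiable. An \emph{exact MLE} is any measurable $\hat\theta_n\in\Theta$ with $\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-o_\Pb(1)$. This includes the maximizer of any numerical approximation that is uniformly within $o_\Pb(1)$ of $\ell_n$.

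\section{Assumptions}\label{sec:ass}

\begin{assumption}[parameters]\label{A:par}
$\Theta$ is a compact convex subset of an affine space $\theta_0+\cH$, with the true value $\theta_0$ in its relative interior. All points in a neighborhood of $\Theta$ in $\theta_0+\cH$ are regular.
\end{assumption}

The linear space $\cH$ encodes zero restrictions and normalizations, and it may link drift and diffusion coefficients. For instance, the Heston model is linear in its drift coefficients, its squared volatility of variance and its covariance parameter. For $h\in\cH$ we write $b^h$, $B^h$, $A^h=(A_j^h)_j$, $\mu^h$ and $\nu^h$ for the corresponding changes.

Call a coordinate of $y$ \emph{free} if its column in $B$ vanishes on $\Theta$. Let $\bar x$ collect the remaining coordinates of $x$, and put $\jb x=(1+|\bar x|^2)^{1/2}$. The coefficients depend only on $\bar x$, so $\bar X$ is Markov.

\begin{assumption}[mean reversion]\label{A:erg}
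At $\theta_0$, all eigenvalues of the submatrix $\bar B$ of $B$ that belongs to $\bar x$ have negative real part. The law of $X_0$ does not depend on $\theta$, and $\jb{X_0}$ has moments of all orders.
\end{assumption}

Then $\bar X$ has a unique invariant law $\pi$ under $\theta_0$ (Lemma~\ref{lem:erg}). No stability is required at other parameter values.

\begin{assumption}[sampling]\label{A:samp}
$\Delta_n\le\Delta_0$, and $n\Delta_n\ge n^\gamma$ for some $\gamma>0$ and all large $n$.
\end{assumption}

Here $\Delta_0>0$ depends only on $\Theta$ and $\theta_0$, and is fixed in Appendix~\ref{app:bd}. The interval need not tend to zero.

\section{Main results}\label{sec:main}

The \emph{Feller index} of factor $j$ is $a_j=2b_j/(A_j)_{jj}$, evaluated at $\theta_0$. The Feller condition is $a_j\ge1$ for all $j\le k$. For a nonempty set $J\subset\{1,\dots,k\}$, put
\[
v_J=\sum_{j\in J}v_j,\qquad a_J=\sum_{j\in J}a_j .
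\]
Let $\Pi_J$ be the orthogonal projection onto the kernel of $A_0+\sum_{j\notin J}A_j$ at $\theta_0$. This kernel consists of the directions in which there is no noise on the face $\{v_J=0\}$. The seminorm
\[
|h|_J^2=|\Pi_Jb^h|^2+\sum_{l\notin J}|\Pi_JB^he_l|^2
\]
measures how much $h$ changes the drift on that face in those directions.

\subsection{A bound on the transition density}

The natural size of a parameter change, for one transition from $x$, is given by
\[
\|h\|_x^2=|A^h|^2+\Delta|h|^2+\sum_J\frac{\Delta}{\Delta+v_J}|h|_J^2 .
\]

\begin{proposition}[parameter derivatives]\label{prop:ker}
Suppose Assumption~\ref{A:par} holds. There is $\Delta_1>0$ such that, for $\Delta\le\Delta_1$, $x\in E$ and $\theta\in\Theta$, the transition law has a density $p_\theta$. For $x'$ in the interior of $E$, it is positive and $C^2$ in $\theta$. There is a function $M=M_\Delta(x,x')$, not depending on $\theta$, such that for all $h,h'\in\cH$
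\[
p_\theta\le M,\qquad|\partial_hp_\theta|\le\|h\|_x\sqrt{p_\theta M},\qquad|\partial_h\partial_{h'}p_\theta|\le\|h\|_x\|h'\|_xM .
\]
Moreover, for every $q\ge0$ there are $C_q$ and $r_q$, independent of $\Delta$, $x$ and $\theta$, with
\[
\int_EM\log^q(eM/p_\theta)\,dx'\le C_q\jb x^{r_q}.
\]
\end{proposition}

The starting point may lie on the boundary, and the density may be unbounded there. The middle inequality bounds the score. The last one shows that the set on which $p_\theta$ is much smaller than $M$ carries little information.

\subsection{The exact MLE}

Define the Fisher information of one transition and of the sample by
\[
I_\Delta(x;h)=\int\frac{(\partial_hp_{\theta_0})^2}{p_{\theta_0}}\,dx',\qquad I_n(h)=n\int I_\Delta(x;h)\,d\pi .
\]
We identify $I_n$ with a symmetric matrix on $\cH$. It is positive definite by Theorem~\ref{thm:rates}(a). Let $S_n=I_n^{-1/2}\nabla\ell_n(\theta_0)$.

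\begin{theorem}[exact MLE]\label{thm:mle}
Suppose Assumptions~\ref{A:par}--\ref{A:samp} hold. Then, under $\theta_0$:
\begin{enumerate}[label=(\alph*),nosep]
\item $S_n\toD N(0,\Id)$ and, for every $q>0$,
\[
\sup_{|u|\le\log^qn}\Big|\ell_n(\theta_0+I_n^{-1/2}u)-\ell_n(\theta_0)-u^\T S_n+\tfrac12|u|^2\Big|\toP0;
\]
\item every exact MLE is consistent, and $I_n^{1/2}(\hat\theta_n-\theta_0)=S_n+o_\Pb(1)\toD N(0,\Id)$.
\end{enumerate}
\end{theorem}

Part (a) contains the LAN property. Part (b) shows that the MLE is asymptotically linear in the central sequence, so it is efficient in the sense of H\'ajek and Le Cam \citep[Ch.~6]{LeCamYang}.

\paragraph{Consequences for inference.}
Let $\hat I_n$ be the sum over $i$ of the outer products of the scores $\nabla\log p_\Delta(X_i|X_{i-1};\hat\theta_n)$.

\begin{corollary}[inference]\label{cor:inf}
Under the assumptions of Theorem~\ref{thm:mle}:
\begin{enumerate}[label=(\alph*),nosep]
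\item $I_n^{-1/2}\hat I_nI_n^{-1/2}\toP\Id$, so Wald intervals based on $\hat I_n$ have asymptotically correct coverage;
\item for a subspace $\cH_0\subset\cH$ of codimension $s$, $2\big(\sup_\Theta\ell_n-\sup_{\Theta\cap(\theta_0+\cH_0)}\ell_n\big)\toD\chi^2_s$;
\item if a prior on $\Theta$ has a density that is continuous and positive at $\theta_0$, then the total variation distance between the posterior and $N(\hat\theta_n,I_n^{-1})$ tends to zero in probability.
\end{enumerate}
\end{corollary}

The hypothesis $a_j=1$ is linear in $\theta$. Part (b) therefore gives a $\chi_1^2$ test of the Feller threshold itself, although the rate of the MLE changes there.

\subsection{Rates of convergence}

Let $L=\log(e/\Delta)$ and
\[
G_n(h)=n|A^h|^2+n\Delta|h|^2+\sum_Jn\Delta^{a_J\wedge1}|h|_J^2 .
\]

\begin{theorem}[information]\label{thm:rates}
Suppose Assumptions~\ref{A:par}--\ref{A:samp} hold.
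\begin{enumerate}[label=(\alph*),nosep]
\item There is a constant $C$ such that $C^{-1}L^{-C}G_n(h)\le I_n(h)\le CL\,G_n(h)$ for all $h\in\cH$.
\item Let $\Delta_n\to0$. Suppose $h\in\cH$ changes only the drift, with $|h|_J=0$ whenever $a_J\le1$, and $h'\in\cH$ changes only the diffusion matrix. Then
\[
n^{-1}I_n(\Delta^{-1/2}h+h')\to\int\Big[(\mu^h)^\T\nu^{-1}\mu^h+\tfrac12\tr\big((\nu^{-1}\nu^{h'})^2\big)\Big]d\pi<\infty .
\]
\end{enumerate}
\end{theorem}

Suppose all $a_j>1$ and the drift and diffusion parameters vary independently. Then (b) gives the rates $\sqrt{n\Delta_n}$ and $\sqrt n$ and the block-diagonal covariance known from the elliptic theory.

Otherwise the faces matter. Roughly $n\Delta^{a_J}$ observations fall within distance $\Delta$ of the face $\{v_J=0\}$, and each carries information of order $|h|_J^2$. Consider, for example, a log price whose variance is $v_1+v_2$, driven by two independent factors. The intercept of factor $j$ is estimated at rate $(n\Delta^{a_j\wedge1})^{1/2}$, and the intercept of the price at rate $(n\Delta^{(a_1+a_2)\wedge1})^{1/2}$, up to logarithms. The last rate is produced by the corner, the only place where the price has no noise.

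\subsection{The Heston model}

Let $k=1<m$, $\mu(x)=b+v\beta$ and $\nu(x)=vA$, with $A$ positive definite and $\beta_1<0$. The vectors $b$ and $\beta$ are unknown, and $A$ may be subject to linear restrictions. The Heston model is the case $m=2$, $A_{22}=1$. Here $\pi$ is the gamma law with shape $a=2b_1/A_{11}$ and rate $\varpi=-2\beta_1/A_{11}$. Theorem~\ref{thm:rates}(b) covers $a>1$. For the other values, let $\mathcal I(u)$ be the Fisher information about $b$ in one observation at time one, in the model with $\beta=0$ started from $v=u$.

\begin{corollary}[Heston model]\label{cor:heston}
Suppose Assumptions~\ref{A:par}--\ref{A:samp} hold, $\Delta_n\to0$ and $a\le1$. Then
\[
\begin{aligned}
a=1:&\quad\sqrt{n\Delta_n\log(1/\Delta_n)}\,(\hat b_n-b)\toD N(0,A/\varpi),\\
a<1:&\quad\sqrt{n\Delta_n^a}\,(\hat b_n-b)\toD N(0,\mathcal J^{-1}),\qquad\mathcal J=\frac{\varpi^a}{\Gamma(a)}\int_0^\infty\mathcal I(u)\,u^{a-1}du ,
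\end{aligned}
\]
where $\mathcal J$ is finite and positive definite. In both cases $\sqrt{n\Delta_n}(\hat\beta_n-\beta)\toD N(0,\varpi A/a)$, and $\sqrt n(\hat A_n-A)$ is asymptotically normal with information $\frac12\tr((A^{-1}A^h)^2)$. The three blocks are asymptotically independent.
\end{corollary}

The faster rate applies to all of $b$, including the intercept of the log price. So when the Feller condition fails, sampling more often over a given long span improves the rate for that intercept.

\section{Conclusion}\label{sec:concl}

For regular mean-reverting affine diffusions, exact likelihood inference is valid and efficient whether or not the boundary is reached. The Feller condition affects the rates, but not the form of the tests or confidence sets.

Several questions remain. We have not treated non-affine coefficients, nonlinear restrictions, latent factors or jumps. We do not know how far polynomial growth of the span can be relaxed. The logarithmic factors in Theorem~\ref{thm:rates}(a) are identified only in the cases above.

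\appendix

\section{Preliminary lemmas}\label{app:pre}

The positive constants $c$, $C$ and $r$ may change from line to line. They do not depend on $x$, $\Delta\le1$, $n$ or $\theta$. By translation invariance, we may set the free coordinates of a starting point to zero.

A nonnegative affine function on an open convex set is either positive or identically zero. So, by Assumption~\ref{A:par}, each $B_{jl}$ with $j\ne l$ and $j,l\le k$ is either zero on $\Theta$ or at least $c$ on $\Theta$. Likewise $\ker A_j$ is constant on $\Theta$, and
\[
cA_j(\theta_0)\preceq A_j\preceq CA_j(\theta_0),\qquad\pm A_j^h\preceq C|A^h|A_j(\theta_0).
\]

We rescale each $v_j$ and subtract from $y$ a linear function of $v$, so that at $\theta_0$ each $A_j$ is block diagonal in $(v,y)$, with $(A_j)_{jj}=1$ for $j\ge1$. Then $a_j=2b_j$. The assumptions are preserved. Each $|\cdot|_J$ is replaced by an equivalent seminorm, because $|h|_J=0$ means that $\mu^h\in\operatorname{range}\nu$ in the relative interior of the face, and this does not depend on coordinates.

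\paragraph{Normalization.}
Fix $x$ and $\Delta$. For $j\le k$ put
\[
\epsilon_j=\Delta+\min(v_j,1),\qquad\rho_j=\sqrt{\epsilon_j/\Delta},\qquad\omega_j=v_j/\epsilon_j,\qquad d_j=\rho_j\omega_j ,
\]
and let $T$ be the positive square root of $\Delta(A_0+\sum_j\epsilon_jA_j)$ at $\theta_0$. Then $T_{jj}=\sqrt{\Delta\epsilon_j}$ and
\[
c\Delta\,\Id\preceq T\preceq C\sqrt\Delta\,\Id,\qquad\rho_j\ge1,\qquad1-\rho_j^{-2}\le\omega_j\le\jb x .
\]
The process $Z_s=T^{-1}(X_{s\Delta}-x)$ starts at zero and lives on $\{z:z_j+d_j\ge0,\ j\le k\}$. Its drift is $\tilde\mu+\tilde Bz$ and its diffusion matrix is $\tilde\nu(z)=\tilde A_0+\sum_j\rho_j^{-1}(z_j+d_j)\tilde A_j$, where
\[
\tilde\mu=\Delta T^{-1}\mu(x),\qquad\tilde B=\Delta T^{-1}BT,\qquad\tilde A_j=\Delta\epsilon_jT^{-1}A_jT^{-1}\quad(\epsilon_0=1).
\]
At $\theta_0$ we have $\sum_{j=0}^k\tilde A_j=\Id$. On $\Theta$ we have $|\tilde\mu|\le C\jb x$ and $\|\tilde B\|\le C\sqrt\Delta$. Write $\vartheta=(\tilde\mu,\tilde B,\tilde A_0,\dots,\tilde A_k)$. It is linear in $\theta$, and $\tilde h$ denotes the image of a direction $h$.

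\begin{lemma}[local norms]\label{lem:norm}
For $h\in\cH$ and every $J$,
\[
|\tilde h|\le C\jb x\|h\|_x,\qquad|\tilde\mu^h|^2\ge c\Delta|\mu^h(x)|^2,\qquad|\tilde\mu^h|^2\ge c\,e^{-v_J/\Delta}|\Pi_J\mu^h(x)|^2 .
\]
\end{lemma}

\begin{proof}
We have $\|\tilde B^h\|\le C\sqrt\Delta|h|$ and $\|\tilde A_j^h\|\le C|A^h|$. To bound $\tilde\mu^h$, order the factors so that $\epsilon_1\le\dots\le\epsilon_k$. Put $\epsilon_{k+1}=1$, $K_i=\ker(A_0+\sum_{j>i}A_j)$ for $0\le i\le k$, and $K_{k+1}=\R^m$. Since $K_0=\{0\}$, we can write $\mu^h(x)=\sum_{i=1}^{k+1}\xi_i$ with $\xi_i\in K_i\cap K_{i-1}^\perp$. The vector $\xi_i$ lies in the range of $A_0+\sum_{j\ge i}A_j\preceq2T^2/(\Delta\epsilon_i)$. Hence $\Delta^2|T^{-1}\xi_i|^2\le C\Delta|\xi_i|^2/\epsilon_i$. For $i=k+1$ this is at most $C\jb x^2\Delta|h|^2$. For $i\le k$ and $J=\{1,\dots,i\}$,
\[
|\xi_i|\le|\Pi_J\mu^h(x)|\le C\jb x(|h|_J+\epsilon_i|h|),\qquad\frac\Delta{\epsilon_i}\le C\Big(\Delta+\frac\Delta{\Delta+v_J}\Big).
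\]
This proves the first bound. The second follows from $T\preceq C\sqrt\Delta\,\Id$. For the third, a unit vector $\xi$ in the range of $\Pi_J$ has $|T\xi|^2\le C\Delta(\Delta+v_J)$. So $|\xi\cdot\mu^h(x)|^2\le C(1+v_J/\Delta)|\tilde\mu^h|^2$.
\end{proof}

\begin{lemma}[Glaeser's inequality]\label{lem:gl}
If $F\ge0$ and $|F''|\le K$ on $[-t_0,t_0]$, then $|F'(0)|\le\sqrt{2KF(0)}+2F(0)/t_0$.
\end{lemma}

\begin{proof}
For $0<t\le t_0$, Taylor's formula gives $|F'(0)|\le F(0)/t+Kt/2$. Minimize over $t$.
\end{proof}

Below, $\E_{i-1}$ is the conditional expectation given $X_0,\dots,X_{i-1}$.

\begin{lemma}[Lipschitz martingales]\label{lem:chain}
Let $U\ni0$ be a subset of a Euclidean space of fixed dimension. Let $\xi_i(u)$ be adapted, with $\xi_i(0)=0$, $|\xi_i(u)-\xi_i(u')|\le\kappa_i|u-u'|$ and $\sum_i\E\kappa_i^2\le\sigma^2$. Then $\mathcal M(u)=\sum_i(\xi_i(u)-\E_{i-1}\xi_i(u))$ satisfies
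\[
\sup_{u\in U}\frac{|\mathcal M(u)|}{(1+|u|)^{3/2}}=O_\Pb(\sigma).
\]
\end{lemma}

\begin{proof}
A square-integrable martingale $\mathcal N$ satisfies $\Pb(|\mathcal N_n|\ge t,\ [\mathcal N]_n+\langle\mathcal N\rangle_n\le s)\le2e^{-t^2/(2s)}$ \citep[Thm.~2.1]{BT}. The event $\mathcal E=\{\sum_i(\kappa_i^2+\E_{i-1}\kappa_i^2)\le K\sigma^2\}$ has probability at least $1-2/K$. On it, the two brackets of $\mathcal M(u)-\mathcal M(u')$ sum to at most $3K\sigma^2|u-u'|^2$. Thus $\mathbf 1_{\mathcal E}\mathcal M$ has sub-Gaussian increments. Dudley's entropy bound \citep[Cor.~2.2.8]{vdVW} gives $\E\,\mathbf 1_{\mathcal E}\sup_{|u|\le R}|\mathcal M(u)|\le C\sqrt K\sigma R$. Divide by $R^{3/2}$ and sum over $R=1,2,4,\dots$.
\end{proof}

\section{Proof of Proposition~\ref{prop:ker}}\label{app:ker}

We work with a larger parameter set. Let $\cK$ consist of all admissible $\theta$ with
\[
C_0^{-1}A_j(\theta_0)\preceq A_j\preceq C_0A_j(\theta_0),\qquad\min_{j\le k}b_j\ge C_0^{-1},\qquad|\tilde\mu|\le C_0\jb x,\qquad\|\tilde B\|\le\eta .
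\]
We choose $C_0$ so that $\Theta$ satisfies the first three conditions with $C_0/2$. The small constant $\eta\le1$ is fixed in Lemma~\ref{lem:ric}. We then choose $\Delta_1$ so that $\|\tilde B\|\le\eta/2$ on $\Theta$ for $\Delta\le\Delta_1$.

By \eqref{eq:aff} with $w(s)=T\psi(s\Delta)$, we have $\E e^{i\zeta\cdot Z_1}=e^\Psi$, where $w(0)=i\zeta$ and
\begin{equation}\label{eq:ric}
\dot w=\tilde B^\T w+\sum_{j=1}^k\frac{w^\T\tilde A_jw}{2\rho_j}\,e_j,\qquad
\Psi=\int_0^1\big[\tilde\mu\cdot w+\tfrac12w^\T\tilde\nu(0)w\big]ds .
\end{equation}
High frequencies see the singularity of the density at $z_j=-d_j$, so we recenter them there. For $H\subset\{1,\dots,k\}$ let $\Psi_H=\Psi+i\sum_{j\in H}d_j\zeta_j$. The differential equation gives
\begin{equation}\label{eq:psiH}
\Psi_H=\sum_{j\in H}d_j\Big[w_j(1)-\int_0^1(\tilde B^\T w)_j\,ds\Big]+\int_0^1\Big[\tilde\mu\cdot w+\tfrac12w^\T\Big(\tilde A_0+\sum_{j\notin H}\omega_j\tilde A_j\Big)w\Big]ds .
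\end{equation}
The quadratic term does not involve $w_j$ for $j\in H$. For $\zeta\in\R^m$ define
\[
\Upsilon=1+|\zeta_y|,\qquad\lambda_j=\rho_j\log(1+|\zeta_j|/\rho_j),\qquad\Lambda=\Upsilon+\sum_{j=1}^k\lambda_j .
\]
Then $c\min(|\zeta_j|,\rho_j)\le\lambda_j\le|\zeta_j|$ and $\lambda_j\ge\log(1+|\zeta_j|)$.

A \emph{$\delta$-perturbation} of $(\vartheta,\zeta)$ is a complex point $(\vartheta',\zeta')$ with $|\vartheta'-\vartheta|\le\delta$ and $|\zeta_l'-\zeta_l|\le\delta(1+|\zeta_l|)$ for all $l$, which keeps the symmetries and zeros required by admissibility. No sign conditions are imposed, and $\rho_j$, $\omega_j$ stay fixed.

\begin{lemma}[Riccati estimates]\label{lem:ric}
If $\eta$ is small enough, the following hold for all $\theta\in\cK$ and $\zeta\in\R^m$.
\begin{enumerate}[label=(\alph*),nosep]
\item Suppose $|\zeta_j|\ge\rho_j/2$ for $j\in H$, and $|\zeta_j|\le2\rho_j$ for the other $j\le k$. Then $\Psi_H$ is holomorphic on the set of $c\Lambda^{-6}$-perturbations, and $|\Psi_H|\le C\jb x\Lambda^6$ there.
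\item $\re\Psi\le C-c\Lambda^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Early times.} Consider a $\delta_0$-perturbation, with $\delta_0$ small and fixed. The equation for $w_y$ is linear, so $|w_y|\le C\Upsilon$ on $[0,1]$. For $j\le k$ let $\alpha_j=(\tilde A_j')_{jj}/(2\rho_j)$ and
\[
\bar w_j(s)=\frac{i\zeta_j'}{D_j(s)},\qquad D_j(s)=1-i\alpha_j\zeta_j's .
\]
This solves $\dot{\bar w}_j=\alpha_j\bar w_j^2$. Without perturbation $\alpha_j\zeta_j$ is real, so for small $\delta_0$ the modulus $|D_j(s)|$ is comparable to $1+|\zeta_j|s/\rho_j$. Hence $\int_0^1|\bar w_j|\,ds\le C\Lambda$. The differences $u_j=w_j-\bar w_j$ satisfy $u_j(0)=0$ and
\[
\dot u_j=2\alpha_j\bar w_ju_j+O\big(|u|^2+\Upsilon|u|+\Upsilon^2+\Upsilon|\bar w|\big).
\]
The linear part has propagator $(D_j(s')/D_j(s))^2$, which is bounded for $s'\le s$. Therefore
\[
|u(s)|\le C_1\Upsilon\Lambda+C_1\int_0^s(|u|^2+\Upsilon|u|)\,ds' .
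\]
By a continuity argument, $|u|\le2C_1\Upsilon\Lambda$ on $[0,\tau]$, where $\tau=c_1/(\Upsilon\Lambda)$ and $c_1\le\frac12$ is small. It follows that
\begin{equation}\label{eq:early}
\int_0^\tau|w|\,ds\le C\Lambda,\qquad|w(\tau)|\le C\Lambda^3 ,
\end{equation}
because $|\bar w_j(\tau)|\le C(1+\min(|\zeta_j|,\rho_j/\tau))\le C\Lambda/\tau$. These constants do not depend on $\eta\le1$. By Cauchy's estimate, a $\delta$-perturbation with $\delta\le\delta_0/2$ moves $w(\tau)$ by at most $C\delta\Lambda^3$.

\emph{Later times.} Let $w$ now be the unperturbed solution and $\alpha_j$ the unperturbed coefficient. Put $\hat w_j=(\tilde A_jw)_j/(\tilde A_j)_{jj}$. This is $w_j$ plus a bounded real linear function of the imaginary vector $w_y$, so $\re\hat w_j\le0$. It satisfies $\dot{\hat w}_j=\alpha_j\hat w_j^2+O(\Upsilon^2+|w|)$. The quadratic term contributes $\alpha_j|\hat w_j|\re\hat w_j\le0$ to the derivative of $|\hat w_j|$. So Gronwall's lemma gives $|w|\le C\Lambda^3$ on $[\tau,1]$.

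Let $w+u$ be the solution for a $\delta$-perturbation. Then $|u_y|\le C\delta\Upsilon$ and, on $[\tau,1]$,
\[
\dot u_j=2\alpha_j\hat w_ju_j+O(|u|^2+|u|+\delta\Lambda^6),\qquad j\le k .
\]
The first term again does not increase $|u_j|$. For $\delta=c\Lambda^{-6}$ we obtain $|u|\le1$ on $[\tau,1]$.

Thus the perturbed solution exists on $[0,1]$ and is holomorphic in $(\vartheta',\zeta')$. Its integral norm and its value at time one are $O(\Lambda^3)$, and its coordinates outside $H$ are uniformly $O(\Lambda^3)$. For $j\in H$ we have $d_j\le C\Lambda\jb x$. Part (a) now follows from \eqref{eq:psiH}.

\emph{Decay.} Write the unperturbed solution as $w=-f+ig$, so that $f_j\ge0$ and $f_y=0$. Put $F_j=\rho_jf_j$ and $q_j=g^\T\tilde A_jg$. Real parts in \eqref{eq:aff} and \eqref{eq:ric} give
\begin{gather}
D:=-\re\Psi=\sum_{j=1}^k\Big[\omega_jF_j(1)+\frac{b_j}{\rho_j^2}\int_0^1F_j\,ds\Big]+\frac12\int_0^1q_0\,ds,\label{eq:D}\\
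\dot F_j\ge\tfrac12q_j-C\rho_j^{-2}F_j^2-F_j ,\label{eq:F}
\end{gather}
where we used $\tilde B_{lj}\ge0$ for $l\ne j$, $l\le k$. Since $D\ge0$, we may assume that $\Lambda$ is large.

Suppose first that $\Upsilon>\Lambda^{1/2}$. We have $|g_y(s)-\zeta_y|\le2\eta|\zeta_y|$, and at $\theta_0$ the matrices $\tilde A_j$ are block diagonal with sum $\Id$. So, for small $\eta$, some $j\in\{0,\dots,k\}$ has $q_j\ge c|\zeta_y|^2$ on $[0,1]$. If $j=0$, then $D\ge c|\zeta_y|^2$. Otherwise \eqref{eq:F} gives $F_j\ge c|\zeta_y|$ on $[\frac12,1]$, and $D\ge c|\zeta_y|$ because $\omega_j+\rho_j^{-2}\ge1$. In both cases $D\ge c\Lambda^{1/2}$.

Suppose next that $\Upsilon\le\Lambda^{1/2}$. Then some $j$ has $|\zeta_j|\ge\lambda_j\ge\Lambda/(2k)$. Let $s_0=\min(\tau,c_2\rho_j/|\zeta_j|)$. For $s\le s_0$, and as long as $|w_j-i\zeta_j|\le|\zeta_j|/2$, equations \eqref{eq:ric} and \eqref{eq:early} give
\[
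|w_j(s)-i\zeta_j|\le Cs_0\zeta_j^2/\rho_j+C\eta\Lambda\le|\zeta_j|/4 ,
\]
provided $c_2$ and $\eta$ are small. Hence $q_j\ge c\zeta_j^2$ on $[0,s_0]$. Since $s_0\le\min(1,\rho_j/|\zeta_j|)$ and $\tau\ge c\Lambda^{-3/2}$, inequality \eqref{eq:F} gives
\[
F_j(s_0)\ge c\zeta_j^2s_0\ge\Phi:=c|\zeta_j|^{1/2}.
\]
For $s\ge s_0$, it gives $F_j(s)\ge c\,(\Phi^{-1}+(s-s_0)\rho_j^{-2})^{-1}$. Insert this in \eqref{eq:D}:
\[
D\ge c\big[\min(\Phi,\rho_j^2)+\log(1+\Phi/\rho_j^2)\big].
\]
(When $\rho_j^2\le2$ the logarithm dominates the first term, and otherwise $\omega_j\ge\frac12$.) If $\Phi\le\rho_j^2$, then $D\ge c\lambda_j^{1/2}$. If not, $D\ge c\max(\rho_j^2,\log(1+|\zeta_j|))$, so $\lambda_j\le\rho_j\log(1+|\zeta_j|)\le CD^{3/2}$. Again $D\ge c\Lambda^{1/2}$.
\end{proof}

\paragraph{Step 1: an envelope.}
By part (a) and Cauchy's estimate, $\Psi_H$ changes by at most one under a $c\jb x^{-1}\Lambda^{-12}$-perturbation. Part (b) and a second use of Cauchy's estimate give, for all multi-indices $\alpha$ and $\beta$,
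\begin{equation}\label{eq:symbol}
|\partial_\vartheta^\alpha\partial_\zeta^\beta e^{\Psi_H}|\le C_{\alpha\beta}\jb x^{|\alpha|+|\beta|}e^{-c\sqrt\Lambda}\prod_i(1+|\zeta_i|)^{-\beta_i}.
\end{equation}
Take a smooth dyadic partition of unity on $\R$, with $\chi_0$ supported in $[-2,2]$ and $\chi_l$ in $\{2^{l-1}\le|\cdot|\le2^{l+1}\}$. For $l\in\mathbb N_0^m$, let $p_l$ be the inverse Fourier transform of $e^\Psi\prod_i\chi_{l_i}(\zeta_i)$. Let $H=\{j\le k:2^{l_j}>\rho_j\}$, let $d_i^H=d_i$ for $i\in H$ and $d_i^H=0$ otherwise, and let $\Lambda_l$ be the minimum of $\Lambda$ on the support. Then
\[
\Lambda_l\ge c(1+|l|),\qquad\Lambda_l\ge c2^{l_i}\ \ (i\notin H),\qquad|d^H|\le C\jb x\Lambda_l .
\]
Integration by parts in \eqref{eq:symbol} gives, for $|\alpha|\le2$, all $N\ge2$ and all $\theta\in\cK$,
\begin{equation}\label{eq:piece}
|\partial_\vartheta^\alpha p_l(z)|\le C_N\jb x^{r_N}e^{-c\sqrt{\Lambda_l}}\prod_{i=1}^m\frac{2^{l_i}}{(1+2^{l_i}|z_i+d_i^H|)^N}.
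\end{equation}
Let $M_0(z)$ be a large constant times the sum over $l$ of the infimum over $N$ of the right side. The series converges in $L^1$. It also converges locally uniformly in the interior of the state space, because for $i\in H$ the $i$th factor is at most $1/(z_i+d_i)$. Hence $Z_1$ has a density $\tilde p=\sum_lp_l$. In the interior it is continuous in $z$ and $C^2$ along segments in $\cK$, and
\begin{equation}\label{eq:env}
\tilde p\le M_0,\qquad|\partial_h\tilde p|\le|\tilde h|M_0,\qquad|\partial_h\partial_{h'}\tilde p|\le|\tilde h||\tilde h'|M_0 .
\end{equation}
Define $\cL(z)=\jb x+|z|+\sum_{j\le k}\log^+\frac1{z_j+d_j}$. For $N>q+1$, the product in \eqref{eq:piece} integrates $\cL^q$ to at most $C(\jb x\Lambda_l)^q$. Summing over $l$, we find on the state space
\begin{equation}\label{eq:tails}
M_0\le C\jb x^re^{\cL},\qquad\int\cL^qM_0\,dz\le C_q\jb x^{r_q}.
\end{equation}

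\paragraph{Step 2: a lower bound.}
We show that, for $\theta\in\Theta$ and interior $z$,
\begin{equation}\label{eq:low}
\tilde p(z)\ge\exp\big(-C\cL(z)^r\big).
\end{equation}
In the interior, the density $\tilde p(s,z)$ of $Z_s$ is a smooth solution of the forward equation \citep{Hormander}. We use the Harnack inequality in the following form \citep{Moser,AronsonSerrin}. If $U\ge0$ solves $\partial_sU=\operatorname{div}(\mathsf a\nabla U+\mathsf bU)$ on $(-1,2)\times\{|\xi|<3\}$, with $\mathsf a$ positive definite and $\mathsf a$, $\mathsf a^{-1}$, $\mathsf b$ bounded, then $U(0,0)\le CU(1,\xi)$ for $|\xi|\le1$. The constant depends only on these bounds and on $m$.

The matrices $T^2$ for the steps $\Delta$ and $\Delta/2$ are comparable, so \eqref{eq:tails} gives $\E\cL(Z_{1/2})\le C\jb x^r$. Put $R=C\cL(z)^r$, with $C$ large and $r\ge1$. By Markov's inequality there is $z^*$ with $\cL(z^*)\le R$ and $\tilde p(\frac12,z^*)\ge cR^{-m}$.

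For $s\in[\frac12,1]$, let $z(s)$ be the linear path from $z^*$ to $z$, with $\min(s-\frac12,1-s)$ added to each of its first $k$ coordinates. Put $\delta(s)=e^{-R}+\min(s-\frac12,1-s)$. Then $z_j(s)+d_j\ge\delta(s)$ and $|z(s)|+|\dot z(s)|\le CR$. Moreover,
\[
\tilde\nu(z(s))\succeq c\,\delta(s)R^{-1}\Id .
\]
Indeed, if $\rho_j$ exceeds a large multiple of $R$, then $(z_j(s)+d_j)/\rho_j=\omega_j+z_j(s)/\rho_j\ge\frac12$. Otherwise this ratio is at least $c\delta(s)/R$.

Let $t$ be of order $c\delta(s)/R^3$, with $c$ small. Rescale time by $t$ around $s$, and space by $z(s)+\sqrt t\,\tilde\nu(z(s))^{1/2}\xi$. On $|\xi|<3$, each $z_j+d_j$ changes by at most half its value, since $\tilde\nu_{jj}\le C(z_j+d_j)$. So the rescaled diffusion matrix is bounded and uniformly elliptic, and its derivatives are bounded because it is affine. The rescaled drift and the rescaled displacement of the path over time $t$ are at most $CR\sqrt{tR/\delta(s)}\le1$. Hence $\tilde p(s,z(s))\le C\tilde p(s+t,z(s+t))$. The interval $[\frac12,1]$ is covered by at most $CR^3\int ds/\delta(s)\le CR^4$ such steps. This proves \eqref{eq:low}.

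\paragraph{Step 3: the score.}
Fix $\theta\in\Theta$. If $\theta+th\in\cK$ for $|t|\le t_0$, then Lemma~\ref{lem:gl} and \eqref{eq:env} give
\begin{equation}\label{eq:gl}
|\partial_h\tilde p|\le2|\tilde h|\sqrt{\tilde pM_0}+2\tilde p/t_0 .
\end{equation}
We split a direction in $\cH$ into parts of three kinds, which need not lie in $\cH$.

(i) For the diffusion part, take $t_0=c/|A^h|$. Since $\tilde p\le M_0$, the bound is $C|A^h|\sqrt{\tilde pM_0}$.

(ii) Admissibility does not restrict the drift coefficients of $y$ or the diagonal entries $B_{jj}$. If $h$ changes only these, take $t_0=c/|\tilde h|$. The bound is $C|\tilde h|\sqrt{\tilde pM_0}$.

(iii) Let $h$ be the unit vector of $b_j$, or of an entry $B_{jl}$ with $l\ne j$ that does not vanish on $\Theta$, where $j,l\le k$. Then $t_0=c$ is allowed, $|\tilde\mu^h|\le\jb x/\rho_j$ and $\|\tilde B^h\|\le2\rho_j^{-2}$. We claim that
\begin{equation}\label{eq:iii}
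|\partial_h\tilde p|\le C\jb x\rho_j^{-1}\sqrt{\tilde pM_0}.
\end{equation}
Where $\tilde p\le2\rho_j^{-2}M_0$, this follows from \eqref{eq:gl}. Elsewhere $\rho_j^2>2$, so $v_j>\Delta$. Let $g$ be the direction that changes only $B_{jj}$, by the amount $\mu^h_j(x)/v_j$. Then $\tilde\mu^g=\tilde\mu^h$ and $|\tilde h-\tilde g|\le C\jb x\rho_j^{-2}$. By (ii) and \eqref{eq:env},
\[
|\partial_h\tilde p|\le C\jb x\big(\rho_j^{-1}\sqrt{\tilde pM_0}+\rho_j^{-2}M_0\big).
\]
Since $\tilde p>2\rho_j^{-2}M_0$ here, \eqref{eq:iii} follows.

For a general $h\in\cH$, the entries of kind (iii) in row $j$ are at most $|h|_{\{j\}}$, because $\Pi_{\{j\}}e_j=e_j$. Also $\rho_j^{-1}|h|_{\{j\}}\le C\|h\|_x$. By Lemma~\ref{lem:norm}, the part of kind (ii) then has normalized size at most $C\jb x\|h\|_x$. Altogether,
\[
|\partial_h\tilde p|\le C\jb x\|h\|_x\sqrt{\tilde pM_0}.
\]
Set $M=C\jb x^2M_0/\det T$. The three pointwise bounds of the proposition follow from the last display, \eqref{eq:env} and Lemma~\ref{lem:norm}. By \eqref{eq:tails} and \eqref{eq:low}, $\log(eM/p_\theta)\le C\cL^r$, and the integral bound follows from \eqref{eq:tails}. \qed

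\section{Behavior near the boundary and proof of Theorem~\ref{thm:rates}(a)}\label{app:bd}

Here $P_t$ and $\mathcal A$ are the semigroup and the generator under $\theta_0$, applied to functions of $\bar x$.

\begin{lemma}[ergodicity]\label{lem:erg}
$\bar X$ has a unique invariant law $\pi$, which has a density and all moments. For each $r$ we have $P_t\jb\cdot^r\le C\jb\cdot^r$ for all $t\ge0$, and $|P_tg-\pi g|\le Ce^{-ct}\jb\cdot^r$ whenever $|g|\le\jb\cdot^r$.
\end{lemma}

\begin{proof}
Let $Q$ solve $\bar B^\T Q+Q\bar B=-\Id$, and let $V=(1+\bar x^\T Q\bar x)^{r/2}$. Since $\nu$ grows linearly, $\mathcal AV\le-cV+C$. By \eqref{eq:low} with $\Delta=\Delta_1$, the kernel $P_{\Delta_1}$ dominates a multiple of Lebesgue measure on a fixed ball, uniformly over each sublevel set of $V$. Harris' theorem \citep{HM} turns such a drift condition and minorization into geometric convergence in the $V$-weighted norm. The density exists because $\pi=\pi P_{\Delta_1}$.
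\end{proof}

\begin{lemma}[mass near a face]\label{lem:face}
Fix $J$ and $r\ge0$.
\begin{enumerate}[label=(\alph*),nosep]
\item For $t\le1$ and $\lambda\ge0$, $P_t(\jb\cdot^re^{-\lambda v_J})\le C\jb\cdot^r(1+\lambda t)^{-a_J}$. Hence $\pi(\jb\cdot^re^{-\lambda v_J})\le C(1+\lambda)^{-a_J}$.
\item Let $\varphi(x)=\varphi_0+\varphi_1\cdot x$ depend only on $\bar x$, and not on $v_j$ for $j\in J$. Then
\[
\pi(\jb\cdot^{-r}\varphi^2e^{-v_J/\Delta})\ge cL^{-C}\Delta^{a_J}(\varphi_0^2+|\varphi_1|^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:aff} with $u=-\lambda\sum_{j\in J}e_j$. Then $\psi=-f$ with $f\ge0$ and $f_y=0$, and
\[
\dot f_j=-\tfrac12f_j^2+(B^\T f)_j,\qquad\phi(t)=-\sum_{j\le k}b_j\int_0^tf_j .
\]

(a) Since $\dot f_j\ge-\frac12f_j^2-Cf_j$, we have $\int_0^tf_j\ge2\log(1+c\lambda t)$ for $j\in J$. So $e^{\phi(t)}\le C(1+\lambda t)^{-a_J}$. The function $U(s,x)=e^{\phi(t-s)-f(t-s)\cdot x}$ satisfies $(\partial_s+\mathcal A)U=0$, and $\nu(x)e_j=v_je_j$ for $j\le k$. Therefore
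\[
(\partial_s+\mathcal A)(U\jb x^r)=U\Big(\mathcal A\jb x^r-\sum_jf_jv_j\partial_j\jb x^r\Big)\le CU\jb x^r .
\]
Thus $e^{-Cs}U(s,X_s)\jb{X_s}^r$ is a supermartingale, which proves (a).

(b) Let $\lambda=1/\Delta$. Summing the equations for $f_j$ gives $|f(t)|\le C/(t+\Delta)$ on $[0,1]$, so $\int_0^1|f|\le CL$. Let $\bar f_j=(\Delta+t/2)^{-1}$ for $j\in J$, and $\bar f_j=0$ otherwise. Where $f_j>\bar f_j$, the difference has derivative at most $C|f|$. Hence
\begin{equation}\label{eq:f}
f_j(t)\le\bar f_j(t)+C\min(L,1/t),\qquad\text{and so}\qquad e^{\phi(1)}\ge c\Delta^{a_J}L^{-C}.
\end{equation}
Let primes denote derivatives with respect to $u$ in the direction $\varphi_1$. Differentiating \eqref{eq:aff} twice gives, with all functions taken at $t=1$,
\begin{equation}\label{eq:tilt}
P_1(\varphi^2e^{-\lambda v_J})(x)=e^{\phi-f\cdot x}\big[(\varphi_0+\phi'+\psi'\cdot x)^2+\phi''+\psi''\cdot x\big].
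\end{equation}
Here $\psi'(0)=\varphi_1$ and $\dot\psi_l'=-f_l\psi_l'+(B^\T\psi')_l$ for all $l$. So $|\psi'|+|\phi'|\le C|\varphi_1|$ on $[0,1]$. For $l\notin J$, \eqref{eq:f} gives $|\dot\psi_l'|\le CL|\varphi_1|$. Hence $|\psi'|\ge|\varphi_1|/2$ on $[0,\tau]$, where $\tau=c/L$.

Next, $\psi_y''=0$, $\psi''(0)=0$ and
\[
\dot\psi_j''=\psi'^\T A_j\psi'-f_j\psi_j''+(B^\T\psi'')_j,\qquad\dot\phi''=\psi'^\T A_0\psi'+b\cdot\psi''.
\]
So $\psi''\ge0$. Since $\int_{\tau/4}^\tau f_j\le C$, we have $\psi_j''(t)\ge c\int_{\tau/4}^{\tau/2}\psi'^\T A_j\psi'$ for $t\in[\tau/2,\tau]$. As $\sum_{j\ge0}A_j$ is positive definite, $\phi''(1)\ge c\tau^2|\varphi_1|^2$.

Fix $K$ with $\pi(\jb x\le K)\ge\frac12$. On this set, the bracket in \eqref{eq:tilt} is at least $c\tau^2(\varphi_0^2+|\varphi_1|^2)$, and $e^{-f(1)\cdot x}\ge c$. Integrating against $\pi$ proves (b) for $r=0$. For $r>0$, use the Cauchy--Schwarz inequality with the weights $\jb\cdot^{\pm r}$, and bound $\pi(\jb\cdot^r\varphi^2e^{-\lambda v_J})$ by (a).
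\end{proof}

Write $|h|_G=G_n(h)^{1/2}$ and
\[
N(x)^2=\frac1n\Big(1+\sum_J\frac{\Delta^{1-a_J\wedge1}}{\Delta+v_J}\Big).
\]
Then $\|h\|_x\le N(x)|h|_G$ and $N^2\le C/(n\Delta)$.

\begin{lemma}[averages]\label{lem:lln}
Suppose $n\Delta\ge1$ and $|g|\le\jb\cdot^rN^2$. Then
\[
n\pi|g|\le CL,\qquad\sum_{i<n}\E|g(X_i)|\le CL^2,\qquad\E\Big(\sum_{i<n}g(X_i)-n\pi g\Big)^2\le\frac{CL^4}{n\Delta}.
\]
\end{lemma}

\begin{proof}
Insert $\Delta/(\Delta+v_J)=\int_0^\infty e^{-s}e^{-sv_J/\Delta}ds$ in Lemma~\ref{lem:face}(a). For $t\le1$ this gives
\[
P_t\Big(\jb\cdot^r\frac\Delta{\Delta+v_J}\Big)\le CL\jb\cdot^r\Big(\frac\Delta{\Delta+t}\Big)^{a_J\wedge1},\qquad\text{so}\qquad P_t|g|\le\frac{CL\jb\cdot^r}{n(\Delta+t)}.
\]
Let $\bar g=g-\pi g$. For $t\ge1$, Lemma~\ref{lem:erg} applied to $P_1|g|$ and $P_1g$ gives $P_t|g|\le CL\jb\cdot^r/n$ and $|P_t\bar g|\le CLe^{-ct}\jb\cdot^r/n$. The first two claims follow, and so does
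\[
\sum_{j\ge0}|P_{j\Delta}\bar g|\le\frac{CL^2\jb\cdot^r}{n\Delta}.
\]
By the Markov property, the second moment is at most $2\sum_{i<n}\E\big[|\bar g|\sum_j|P_{j\Delta}\bar g|\big](X_i)$. Now apply the second claim with exponent $2r$.
\end{proof}

Let $H_x^2(h)=\int(\sqrt{p_{\theta_0+h}}-\sqrt{p_{\theta_0}})^2dx'$.

\begin{lemma}[separation]\label{lem:sep}
There is $\Delta_0\le\Delta_1$ such that, under Assumption~\ref{A:samp}, $I_n\ge cL^{-C}G_n$, and with probability tending to one
\[
\sum_{i=1}^nH^2_{X_{i-1}}(h)\ge cL^{-C}|h|_G^2\qquad\text{for all }h\in\Theta-\theta_0 .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:tails}, the means of $Z_1$ and $Z_1Z_1^\T$ change by at most $C\jb x^rH_x(h)$ when $\theta_0$ is replaced by $\theta_0+h$. The generator preserves polynomials of degree two, so the first two moments of $X_\Delta-x$ are given by a matrix exponential. They equal $\Delta\mu(x)$ and $\Delta\nu(x)$, up to remainders whose $\theta$-derivatives are $O(\Delta^2\jb x^r)$. Using $c\Delta\,\Id\preceq T\preceq C\sqrt\Delta\,\Id$, we obtain, for a suitable $r$,
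\begin{equation}\label{eq:Q}
Q_x(h):=\jb x^{-r}\big(|\tilde\mu^h|^2+|\nu^h(x)|^2\big)\le C_1\big(H_x^2(h)+\Delta^2|h|^2\big).
\end{equation}
Since $\pi$ has a density, Lemma~\ref{lem:norm} gives $\pi Q(h)\ge c_1(|A^h|^2+\Delta|h|^2)$. Choose $\Delta_0=\min(\Delta_1,c_1/(4C_1))$, so that $C_1\Delta^2|h|^2\le\frac14\pi Q(h)$.

Let $x^J$ be $x$ with the coordinates in $J$ set to zero. Lemma~\ref{lem:norm} also gives
\[
|\tilde\mu^h|^2\ge c\,e^{-v_J/\Delta}|\Pi_J\mu^h(x^J)|^2-C\Delta^2|h|^2 .
\]
Apply Lemma~\ref{lem:face}(b) to each coordinate of $\Pi_J\mu^h(x^J)$. Combined with the previous bound on $\pi Q$, this yields $n\pi Q(h)\ge cL^{-C}|h|_G^2$.

In a $G_n$-orthonormal basis, the entries of $Q_x$ are at most $C\jb x^2N^2$. By Lemma~\ref{lem:lln}, and because $L\le C\log n$ and $n\Delta\ge n^\gamma$, we have $\sum_iQ_{X_{i-1}}\ge\frac12n\pi Q$ as quadratic forms, with probability tending to one. The second claim follows from \eqref{eq:Q}. For the first, replace $h$ by $th$ in \eqref{eq:Q} and let $t\to0$. By Proposition~\ref{prop:ker} and dominated convergence, $H_x^2(th)/t^2\to\frac14I_\Delta(x;h)$. Then integrate against $\pi$.
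\end{proof}

This gives the lower bound in Theorem~\ref{thm:rates}(a). The upper bound follows from Lemma~\ref{lem:lln} and
\begin{equation}\label{eq:Iup}
I_\Delta(x;h)\le C\jb x^r\|h\|_x^2 ,
\end{equation}
which is a consequence of Proposition~\ref{prop:ker}. \qed

\section{Proof of Theorem~\ref{thm:mle} and Corollary~\ref{cor:inf}}\label{app:mle}

Evaluate all densities at $(X_{i-1},X_i)$, and put
\[
W_i(h)=\sqrt{p_{\theta_0+h}/p_{\theta_0}}-1,\qquad\dot\ell_i(h)=\partial_h\log p_{\theta_0},\qquad K_i=\sqrt{M/p_{\theta_0}},\qquad N_i=N(X_{i-1}).
\]
Then $\ell_n(\theta_0+h)-\ell_n(\theta_0)=2\sum_i\log(1+W_i)$. We also have $\E_{i-1}\dot\ell_i=0$ and $-2\E_{i-1}W_i=\E_{i-1}W_i^2=H^2_{X_{i-1}}(h)$. By Proposition~\ref{prop:ker}, $W_i$ is Lipschitz for $|\cdot|_G$ with constant $\frac12N_iK_i$. By Lemma~\ref{lem:lln}, $\sum_i\E N_i^2K_i^2\le CL^2$.

\paragraph{Step 1: localization.}
Since $\log(1+w)\le w$, Lemmas~\ref{lem:chain} and \ref{lem:sep} give, uniformly over $\Theta$ and with probability tending to one,
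\[
\ell_n(\theta_0+h)-\ell_n(\theta_0)\le O_\Pb(L)(1+|h|_G)^{3/2}-cL^{-C}|h|_G^2 .
\]
Let $R_n=\log^{q_0}n$, where $q_0$ is any sufficiently large constant. Then, with probability tending to one,
\begin{equation}\label{eq:loc}
\sup_{|h|_G>R_n}\big[\ell_n(\theta_0+h)-\ell_n(\theta_0)\big]\le-\log^2n .
\end{equation}
The ball $\mathcal B_n=\{|h|_G\le R_n\}$ has Euclidean radius at most $R_n/\sqrt{n\Delta}\to0$. So $\theta_0+\mathcal B_n\subset\Theta$ for large $n$.

\paragraph{Step 2: linearizing the root density.}
Let $\delta_n=R_n\sup N$, so that $\delta_n\le CR_nn^{-\gamma/2}$. Call a quantity \emph{negligible} if it is $O_\Pb(\log^{-q}n)$ for every $q$. For $\delta<1$, splitting at $K_i^2=1/\delta$ and using Proposition~\ref{prop:ker} gives
\[
\E_{i-1}\big[K_i^2\min(1,\delta K_i)\big]\le C_q\jb{X_{i-1}}^{r_q}\log^{-q}(1/\delta).
\]
By Lemma~\ref{lem:lln}, the number
\[
\mathcal T_n=\sum_i\E\big[N_i^2K_i^2\min(1,\delta_nK_i)\big]
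\]
is therefore negligible.

Write $W_i(h)=\frac12\dot\ell_i(h)+r_i(h)$. We claim that $r_i$ is Lipschitz on $\mathcal B_n$, for $|\cdot|_G$, with constant
\[
\kappa_i=N_iK_i\min(1,2\delta_nK_i).
\]
The constant $N_iK_i$ is always valid. If $\delta_nK_i\le\frac12$, then $|W_i|\le\frac14$ on $\mathcal B_n$. Proposition~\ref{prop:ker} gives $|\partial_h\partial_{h'}\sqrt{p_\theta}|\le\|h\|_x\|h'\|_xM/\sqrt{p_\theta}$, and hence $|\partial_h\partial_{h'}W_i|\le2N_i^2K_i^2|h|_G|h'|_G$ on $\mathcal B_n$. Since $r_i$ has zero gradient at $h=0$, the claim follows.

\paragraph{Step 3: the quadratic expansion.}
All estimates in this step are uniform on $\mathcal B_n$. Since $\sum_i\E\kappa_i^2\le2\mathcal T_n$, Lemma~\ref{lem:chain} shows that $\sum_i(r_i-\E_{i-1}r_i)$ is negligible. Next,
\[
W_i^2\min(1,|W_i|)+\big|W_i^2-\tfrac14\dot\ell_i^2\big|\le3R_n^2N_i^2K_i^2\min(1,\delta_nK_i),
\]
and the right sides have total expectation $3R_n^2\mathcal T_n$. So $\max_i|W_i|$ and $\sum_i|W_i|^3$ are negligible. Also, $W_i^2$ may be replaced by $\frac14\dot\ell_i^2$ in sums, with or without conditional expectations. From $2\log(1+w)=2w-w^2+O(|w|^3)$ we obtain
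\[
\ell_n(\theta_0+h)-\ell_n(\theta_0)=\sum_i\dot\ell_i(h)-\frac14\sum_i\E_{i-1}\dot\ell_i(h)^2-\frac14\sum_i\dot\ell_i(h)^2+\text{negligible}.
\]
For vectors $h,h'$ of a $G_n$-orthonormal basis, let $\xi_i=\dot\ell_i(h)\dot\ell_i(h')$. Then $|\xi_i|\le N_i^2K_i^2$, so $\sum_i\E\min(|\xi_i|,\xi_i^2)\le\mathcal T_n$. Splitting at $|\xi_i|=1$ shows that $\sum_i(\xi_i-\E_{i-1}\xi_i)=O_\Pb(\mathcal T_n^{1/2})$. By Lemma~\ref{lem:lln}, $\sum_i\E_{i-1}\xi_i$ differs from the corresponding entry of $I_n$ by $O_\Pb(L^2/\sqrt{n\Delta})$. Thus both quadratic sums equal $I_n(h)$ up to negligible terms, and
\begin{equation}\label{eq:laq}
\sup_{h\in\mathcal B_n}\Big|\ell_n(\theta_0+h)-\ell_n(\theta_0)-\sum_i\dot\ell_i(h)+\tfrac12I_n(h)\Big|\toP0 .
\end{equation}

\paragraph{Step 4: conclusion.}
Fix $q$. By Theorem~\ref{thm:rates}(a), $\mathcal B_n$ contains $\{I_n^{-1/2}u:|u|\le\log^qn\}$ if $q_0$ is large. For $h=I_n^{-1/2}u$ with $u$ fixed, the conditional variances of the $\dot\ell_i(h)$ sum to $|u|^2+o_\Pb(1)$. The Lindeberg condition holds, because $\sum_i\E[\dot\ell_i^2\min(1,|\dot\ell_i|)]\le R_n^2\mathcal T_n\to0$. The martingale central limit theorem \citep[Cor.~3.1]{HallHeyde} gives $S_n\toD N(0,\Id)$. With \eqref{eq:laq}, this proves (a).

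By \eqref{eq:loc}, $\hat\theta_n-\theta_0\in\mathcal B_n$ with probability tending to one, which gives consistency. The same holds for $I_n^{-1/2}S_n$. Comparing \eqref{eq:laq} at these two points gives $|I_n^{1/2}(\hat\theta_n-\theta_0)-S_n|^2\le o_\Pb(1)$, which proves (b). \qed

\paragraph{Proof of Corollary~\ref{cor:inf}.}
(a) Let $\hat h=\hat\theta_n-\theta_0$. By Step~2, the $i$th score at $\hat\theta_n$ in direction $h$ is
\[
\frac{\dot\ell_i(h)+O(\kappa_i|h|_G)}{1+W_i(\hat h)}.
\]
The quantities $\max_i|W_i(\hat h)|$ and $\sum_i\kappa_i^2$ are negligible. So Step~3 shows that $\hat I_n-I_n$ has negligible entries in a $G_n$-orthonormal basis. Now use Theorem~\ref{thm:rates}(a).

(b) By \eqref{eq:loc} and \eqref{eq:laq}, the statistic equals, up to $o_\Pb(1)$, the squared norm of the projection of $S_n$ onto the orthogonal complement of $I_n^{1/2}\cH_0$. This projection is deterministic of rank $s$, and converges along subsequences.

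(c) By \eqref{eq:laq}, the posterior conditioned on $\theta_0+\mathcal B_n$ is within $o_\Pb(1)$ of $N(\theta_0+I_n^{-1/2}S_n,I_n^{-1})$ in total variation. The prior integral of the likelihood ratio over that set is at least $n^{-C}$, with probability tending to one. By \eqref{eq:loc}, the integral over its complement is at most $e^{-\log^2n}$. Theorem~\ref{thm:mle}(b) lets us center at $\hat\theta_n$. \qed

\section{Proof of Theorem~\ref{thm:rates}(b) and Corollary~\ref{cor:heston}}\label{app:lim}

\begin{lemma}[continuity of the information]\label{lem:cont}
Consider a sequence of triples $(x,\Delta,h)$ along which $\jb x$ and $\|h\|_x$ are bounded, and $\vartheta$, $\tilde h$, $\omega_j$ and $1/\rho_j$ converge. Then $\tilde p$ and $\partial_h\tilde p$ converge in $L^1$ to the functions $p$ and $\dot p$ defined by the limiting system \eqref{eq:ric}, and $I_\Delta(x;h)\to\int\dot p^2/p$.
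\end{lemma}

\begin{proof}
The solution of \eqref{eq:ric} depends smoothly on these quantities. So each piece $p_l$ and its derivative converge in $L^1$, and \eqref{eq:piece} controls the sum over $l$. The function $\Phi_K(p,\dot p)=\sup_{|t|\le K}(2t\dot p-t^2p)$ is nonnegative and Lipschitz. It equals $\dot p^2/p$ when $|\dot p|\le Kp$, and increases to $\dot p^2/p$ as $K\to\infty$. By Proposition~\ref{prop:ker},
\[
0\le I_\Delta(x;h)-\int\Phi_K(\tilde p,\partial_h\tilde p)\le C/\log K
\]
for large $K$, uniformly along the sequence. Pass to the limit along the sequence, and then let $K\to\infty$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:rates}(b).}
Fix an interior point $x$ and let $\Delta\to0$. Then $T/\sqrt\Delta$ has an invertible limit, and $1/\rho_j$, $\tilde\mu$, $\tilde B$ and $\Delta^{-1/2}\tilde B^h$ tend to zero. The limiting system describes a Gaussian law, in which $h$ moves the mean and $h'$ moves the covariance. By Lemma~\ref{lem:cont}, $I_\Delta(x;\Delta^{-1/2}h+h')$ converges to the stated integrand. By \eqref{eq:Iup}, it is at most
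\[
C\jb x^r\Big(1+\sum_{J:\,a_J>1}1/v_J\Big).
\]
This is $\pi$-integrable, by Lemma~\ref{lem:face}(a) and $1/v_J=\int_0^\infty e^{-\lambda v_J}d\lambda$. Dominated convergence completes the proof. \qed

\paragraph{Proof of Corollary~\ref{cor:heston}.}
Here $|h|_{\{1\}}=|b^h|$. Theorem~\ref{thm:rates}(b) therefore gives the $(\beta,A)$ block of the information, and its $\beta$ part is $\pi(v)A^{-1}=(a/\varpi)A^{-1}$. Let $I^b(v)$ be the one-step information matrix for $b$. By \eqref{eq:Iup}, $\|I^b(v)\|\le C(1+v)^r\Delta/(\Delta+v)$.

For $a<1$, substitute $v=\Delta u$:
\[
\Delta^{-a}\int I^b\,d\pi=\frac{\varpi^a}{\Gamma(a)}\int_0^\infty I^b(\Delta u)\,u^{a-1}e^{-\varpi\Delta u}du .
\]
The process $X_{s\Delta}/\Delta$ follows the same model with $\beta$ replaced by $\Delta\beta$. So $I^b(\Delta u)\to\mathcal I(u)$ by Lemma~\ref{lem:cont}. The integrand is dominated by $Cu^{a-1}/(1+u)$, and the limit is $\mathcal J$. In the model with $\beta=0$, the mean increment over unit time is $b$. The Cram\'er--Rao inequality then shows that $\mathcal I(u)$ is positive definite.

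For $a=1$, Lemma~\ref{lem:cont} gives $(v/\Delta)I^b(v)\to A^{-1}$ along every sequence with $v/\Delta\to\infty$ and $v\to0$. For fixed $K$, the regions $v\le K\Delta$ and $v\ge1/K$ contribute $O(\Delta)$ to $\int I^b\,d\pi$. Letting $\Delta\to0$ and then $K\to\infty$, we obtain
\[
\frac1{\Delta\log(1/\Delta)}\int I^b\,d\pi\to\varpi A^{-1}.
\]

It remains to bound the cross terms between $b$ and $(\beta,A)$. After dividing by $n$, and by $\sqrt\Delta$ for $\beta$, they are at most $C\pi\big((1+v)^r\sqrt{\Delta/(\Delta+v)}\big)$. This is $O(\Delta^{a\wedge1/2}L)=o(\Delta^{a/2})$ for $a<1$, and $O(\sqrt\Delta)=o(\sqrt{\Delta L})$ for $a=1$. The normalized information therefore has the stated block-diagonal limit, and Theorem~\ref{thm:mle}(b) gives the result. \qed

\end{document}
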